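\documentclass[12pt]{amsart}
\usepackage[a4paper,left=28mm,right=28mm,top=26mm,bottom=31mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\G{\mathbb{G}}\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\O{\mathcal{O}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\fm{\mathfrak{m}}\def\fp{\mathfrak{p}}\def\fq{\mathfrak{q}}
\def\an{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[A topological characterization of algebraic varieties]{A topological characterization of algebraic subvarieties of tori over non-archimedean fields}
\author{Claude}
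\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G22; Secondary 14T20, 14F20}
\keywords{Chow's theorem, Berkovich spaces, \'etale cohomology, tropical geometry}

\begin{abstract}
We prove a Chow theorem for non-compact analytic varieties under a topological hypothesis.
Let $X$ be a Zariski closed analytic subvariety, of pure dimension $d$, of a torus over an algebraically closed complete non-archimedean field.
Assume that the field has characteristic zero or that $X$ is smooth.
Then $X$ is algebraic if and only if the \'etale cohomology group $H^d(X,\mathbb{F}_\ell)$ is finite.
Earlier criteria, such as Mikami's tropical one, are conditions on the embedding; ours involves only the abstract space $X$.
The analogous statement over the complex numbers is false.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about recognizing algebraic varieties among non-compact non-archimedean analytic varieties.
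For subvarieties of tori, we shall show that a single Betti number decides the question.

We begin with notation.
Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value.
Fix a prime $\ell$ invertible in its residue field, and put $\Lambda:=\mathbb{F}_\ell$.
Let $T:=(\G_m^n)^{\an}$ be the Berkovich torus, with coordinates $z_1,\dots,z_n$ and tropicalization map
$$\Trop\colon T\to\R^n,\qquad x\mapsto(-\log|z_1(x)|,\dots,-\log|z_n(x)|).$$
A \textit{subvariety} of an analytic space is a reduced Zariski closed analytic subspace.
A subvariety of $Y^{\an}$ is \textit{algebraic} if it comes from a closed subvariety of the algebraic variety $Y$.

Let $X\subset T$ be a subvariety of pure dimension $d$.
By Gubler's theorem, $\Trop(X)$ is a locally finite union of $d$-dimensional polytopes \cite[Theorem 1.1]{Gub07}.
It is a finite union of polyhedra when $X$ is algebraic \cite{BG84}, and Mikami proved the converse \cite[Theorem 1.1]{Mik17}.
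Oswal obtained another criterion, in terms of definability \cite{Osw20}.
For complex analogues of Mikami's theorem, see \cite{MNN14} and \cite{Nis26}.
All these criteria assume some control of the way in which $X$ goes to infinity in the ambient space.

Our main theorem needs no such control.

\begin{thm}\label{main}
Let $X\subset T$ be a subvariety of pure dimension $d$. Assume that
\begin{equation*}\tag{$*$}
K\text{ has characteristic zero, or }X\text{ is smooth.}
\end{equation*}
Then $X$ is algebraic if and only if the \'etale cohomology group $H^d(X,\Lambda)$ is finite.
\end{thm}

The ``only if'' part is Berkovich's comparison theorem.
Recall that an algebraic variety is \textit{very affine} if it has a closed embedding in a torus.
Thus, in characteristic zero, the analytifications of equidimensional very affine varieties are exactly the reduced equidimensional analytic spaces which have a closed embedding in a torus and finite Betti numbers.
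Nothing of this kind holds over $\C$: the transcendental curve $y=e^x$ in $(\C^\times)^2$ is isomorphic to $\C^\times$.

Every variety is covered by very affine open subsets, so we obtain a criterion in any ambient variety.
For a torus orbit $U$ and its closure $Y$, it applies to the subvarieties of toric varieties considered in \cite{Mik17}.

\begin{cor}\label{ambient}
Let $U$ be a very affine open subset of an algebraic variety $Y$.
Let $X\subset Y^{\an}$ be an irreducible $d$-dimensional subvariety which meets $U^{\an}$ and satisfies $(*)$.
Then $X$ is algebraic if and only if $H^d(X\cap U^{\an},\Lambda)$ is finite.
\end{cor}

We also obtain an analogue of Borel's algebraicity theorem for families.

\begin{cor}\label{family}
Assume that $K$ has characteristic zero.
Let $B$ be an algebraic variety, $X\subset B^{\an}\times T$ an equidimensional subvariety, and $\pi\colon X\to B^{\an}$ the projection.
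If all the sheaves $R^q\pi_*\Lambda$ are locally constant with finite stalks, then $X$ is algebraic.
\end{cor}

The link between cohomology and algebraicity is the following theorem on tropicalizations.
We call $X$ \textit{degenerate} if it is stable under translation by a subtorus of positive dimension.

\begin{thm}\label{vertex}
Let $X\subset T$ be an irreducible non-degenerate $d$-dimensional subvariety satisfying $(*)$.
There is a locally finite set $\mathcal{V}\subset\Trop(X)$, with at most $\dim H^d(X,\Lambda)$ elements, such that the affine span of every $d$-dimensional polytope in $\Trop(X)$ contains a point of $\mathcal{V}$.
\end{thm}

For curves, Theorem \ref{main} can be read off from semistable reduction, and the difficulty lies in higher dimension.
We do not treat singular subvarieties in positive characteristic. The assumption $(*)$ enters only through Lemma \ref{ic}.

Several ideas in the proof have predecessors.
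Proposition \ref{runge} is an \'etale analogue of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN62}, and refines the Artin vanishing theorem for affinoids \cite{Han20}, \cite{BM21}.
The modules in Section 3 are local versions of the Mellin transform of Gabber and Loeser \cite{GL96}, taken modulo $\ell$ as in \cite{BSS18}.
The last step follows the pattern of the complex algebraicity criteria of Stoll \cite{Sto64} and Rudin \cite{Rud68}.

Here is the plan of the paper.
Section 2 contains the vanishing theorems that we need.
In Section 3, we attach an Iwasawa module to each point of $\R^n$ and define $\mathcal{V}$.
In Section 4, we prove Theorem \ref{vertex} by moving along lines from a generic point of a polytope to a point of $\mathcal{V}$.
In Section 5, we deduce Theorem \ref{main} from the monotonicity formula for minimal surfaces.
Section 6 gives examples which show the role of the hypotheses.

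\section{Preliminaries on \'etale cohomology of Berkovich spaces}
Put $\Gamma:=\log|K^\times|$.
A \textit{polytope} is a compact subset of $\R^n$ defined by finitely many inequalities $\langle m,w\rangle\geq c$ with $m\in\Z^n$ and $c\in\R$.
It is \textit{$\Gamma$-rational} if the constants $c$ can be taken in $\Gamma$; the polytopes in Gubler's theorem are $\Gamma$-rational.
For $\Omega\subset\R^n$, we put $X_\Omega:=X\cap\Trop^{-1}(\Omega)$.
If $P$ is a polytope, then $X_P$ is affinoid, and it is strictly affinoid if $P$ is $\Gamma$-rational.

We use freely the following results of \cite{Ber93}.
The cohomology of a compact analytic domain is the direct limit of that of its neighborhoods (\S4.3).
Cohomology with compact supports commutes with increasing unions of open subsets, and the stalks of $R^q\pi_!$ are computed on geometric fibers (\S\S5.2--5.3).
We also use the comparison theorems, Poincar\'e duality, invariance under extensions of algebraically closed fields, and the K\"unneth formula (\S7).
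Tate twists are omitted.
By \cite[\S1.1]{Ber15}, a compact analytic space over an algebraically closed field has finite cohomology with coefficients in $\Lambda$, and the nearby cycles of $\Lambda$ on a formal model of finite presentation are constructible.

The dimension of an analytic space is the supremum, over its points $x$, of the sum $d_K(x)$ of the residual transcendence degree and the rational rank of $\mathcal{H}(x)/K$; see \cite[\S1.4]{Duc18}.

A sheaf is \textit{Zariski-constructible} if it is locally constant with finite stalks on the strata of a locally finite stratification by Zariski locally closed subsets.
We say that a bounded complex $\cG$ of $\Lambda$-sheaves has \textit{level} $\leq e$ if each $\mathcal{H}^i(\cG)$ is Zariski-constructible and supported on a subvariety of dimension $\leq e-i$.

\begin{lem}\label{algebraic}
Let $A$ be the zero scheme of $c$ functions on a smooth affine $K$-variety of pure dimension $e+c$.
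Let $g_1,\dots,g_m\in\O(A)$, $\rho>0$, and $U:=\{|g_1|,\dots,|g_m|<\rho\}\subset A^{\an}$.
Then $H^i_c(U,\Lambda)=0$ for $i<e$, and $H^e_c(U,\Lambda)\to H^e_c(A^{\an},\Lambda)$ is injective.
\end{lem}
\begin{proof}
We use induction on $m$, for all $K$, $A$ and $e$ at once.
For $m=0$, this follows from Artin's vanishing theorem and duality, since the complement of $A$ is a union of $c$ affine open subsets.

Let $U'$ be defined by $g_2,\dots,g_m$, and put $\pi:=g_1\colon A\to\A^1$.
The geometric fibers of $\pi$ satisfy the hypothesis with $e-1$ in place of $e$.
By induction, $R^q(\pi|_{U'})_!\Lambda$ vanishes for $q<e-1$, and for $q=e-1$ it is a subsheaf of $\cG^{\an}$, where $\cG:=R^{e-1}\pi_!\Lambda$.
The sheaf $\cG$ is constructible, and $H^0_c(\A^1,\cG)=H^{e-1}_c(A,\Lambda)=0$. So it has no non-zero section with finite support.

Put $D:=\{|s|\geq\rho\}\subset(\A^1)^{\an}$.
After removing finitely many $K$-points, $D$ is still connected and unbounded, and $\cG^{\an}$ is locally constant on it.
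Hence a compactly supported section of $\cG^{\an}$ over $D$ is supported at these $K$-points.
They are interior to $D$, so the section is zero.
The Leray spectral sequence now gives $H^i_c(U'\setminus U,\Lambda)=0$ for $i<e$.
Thus $H^i_c(U,\Lambda)\to H^i_c(U',\Lambda)$ is injective for $i\leq e$, and we conclude by induction.
\end{proof}

\begin{prp}\label{runge}
Let $V$ be a strictly $K$-affinoid space, $\cG$ a complex of level $\leq e$ on $V$, $g\in\O(V)$, and $r\geq0$. Then
$$H^i_c(\{|g|>r\},\cG)=0\qquad(i>e).$$
In particular, $H^i(V,\cG)=0$ for $i>e$.
\end{prp}
\begin{proof}
By taking an increasing union and rescaling $g$, we may assume that $r=1$.

First, suppose that $V$ is quasi-smooth of pure dimension $e$ and $\cG=\Lambda$.
By Elkik's theorem \cite[Th\'eor\`eme 7 and Remarque 2(c)]{Elk73}, we have $V=\{|g_1|,\dots,|g_m|\leq1\}\subset A^{\an}$, where $A$ is a smooth affine variety of pure dimension $e$ and the $g_j$ generate $\O(A)$.
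Since $\O(A)$ is dense in $\O(V)$, the domain $W:=V\cap\{|g|\leq1\}$ has the same form.
Apply Lemma \ref{algebraic} and Poincar\'e duality, and let $\rho$ decrease to $1$.
We find that $V$ and $W$ have no cohomology in degrees $>e$, and that $H^e(A^{\an},\Lambda)\to H^e(W,\Lambda)$ is surjective.
This map factors through $H^e(V,\Lambda)$, so $H^i_c(V\setminus W,\Lambda)=0$ for $i>e$.

Next, let $\cG$ be a locally constant sheaf on such a $V$.
It is a quotient of the direct image of a constant sheaf under a finite \'etale cover, with locally constant kernel.
The assertion follows by descending induction on $i$.

In general, we may assume that $\cG$ is a sheaf and that $V$ is reduced of dimension $\leq e$. We use induction on $e$.
Choose $h\in\O(V)$ with $|h|\leq1$ such that $\{h=0\}$ has dimension $<e$, while $\{h\neq0\}$ is quasi-smooth of pure dimension $e$ and $\cG$ is locally constant on it.
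By induction, it suffices to treat $\{h\neq0,\ |g|>1\}$.
This is the increasing union of the sets $\{|hg^N|>1\}$ for $N\geq1$.
To each of them we apply the preceding case, on the affinoid domain $\{|hg^N|\geq1\}$.
\end{proof}

\begin{cor}\label{surj}
Let $\cG$ be a complex of level $\leq e$ on a subvariety $X\subset T$, and let $P'\subset P$ be polytopes.
Then $H^i(X_P,\cG)=0$ for $i>e$, and the maps
$$H^e(X,\cG)\to H^e(X_P,\cG)\to H^e(X_{P'},\cG)$$
are surjective. Hence $H^i_c(X_{P\setminus P'},\cG)=0$ for $i>e$.
\end{cor}
\begin{proof}
If $P$ and $P'$ are $\Gamma$-rational, then $X_{P'}$ is cut out in $X_P$ by finitely many inequalities $|g|\leq1$, and we apply Proposition \ref{runge} to one at a time.
Arbitrary polytopes are decreasing intersections of $\Gamma$-rational ones.
For the first map, note that $H^e(X,\cG)$ surjects onto $\varprojlim_P H^e(X_P,\cG)$.
\end{proof}

For $X$ of pure dimension $d$, it follows that
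\begin{equation}\label{b}
b(X):=\sup_P\dim H^d(X_P,\Lambda)\leq\dim H^d(X,\Lambda).
\end{equation}

\begin{lem}\label{ic}
Let $X\subset T$ be an irreducible $d$-dimensional subvariety satisfying $(*)$.
There are a complex $\cF$ of level $\leq d$ on $X$ and a morphism $\Lambda\to\cF$ with the following properties.
\begin{enumerate}
\item The morphism is an isomorphism on a dense Zariski open subset. The restriction of $\cF$ to any subvariety $X'\subsetneq X$ has level $\leq d-1$.
\item For open $U\subset X$, we have $H^i(U,\cF)\cong H_c^{2d-i}(U,\cF)^\vee$, functorially in $U$.
\item For a $\Gamma$-rational polytope $P$, the complex $\cF|_{X_P}$ lies in the thick triangulated subcategory generated by the sheaves $f_*\Lambda$, where $f\colon V\to X_P$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
If $X$ is smooth, take $\cF=\Lambda$.
In characteristic zero, take $\cF=IC_X[-d]$, where $IC_X$ is the intersection complex of Bhatt and Hansen \cite[\S4]{BH22}.
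Then (1) is the support condition for an intermediate extension, (2) is its self-duality together with \cite[Theorem 3.21]{BH22}, and (3) is \cite[Proposition 3.6]{BH22}.
For the passage from adic spaces to Berkovich spaces, see \cite[\S8.3]{Hub96}.
\end{proof}

By (3), the groups $H^i(X_P,\cF)$ are finite for every polytope $P$.
By (1), the cone of $\Lambda\to\cF$ has level $\leq d-1$. Therefore
\begin{equation}\label{bF}
\dim H^d(X_P,\cF)\leq\dim H^d(X_P,\Lambda)\leq b(X).
\end{equation}

\begin{lem}\label{lower}
Let $\Delta'\subset\Delta$ be interiors of polytopes in $\R^n$. Then $H^i_c(X_{\Delta\setminus\Delta'},\cF)=0$ for $i<d$.
\end{lem}
\begin{proof}
Exhaust $\Delta'$ and $\Delta$ by polytopes $P'_j\subset P_j$.
Inverse limits of finite groups are exact.
So Corollary \ref{surj} shows that $X_\Delta$ and $X_{\Delta'}$ have no cohomology with coefficients in $\cF$ in degrees $>d$, and that $H^d(X_\Delta,\cF)\to H^d(X_{\Delta'},\cF)$ is surjective.
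Dually, their compactly supported cohomology vanishes in degrees $<d$, and $H^d_c(X_{\Delta'},\cF)\to H^d_c(X_\Delta,\cF)$ is injective.
Now use the excision sequence.
\end{proof}

Finally, we explain why we may assume that $\Gamma$ is countable.
By Kiehl's Theorem A \cite{Kie67}, the ideal of $X$ is generated by countably many Laurent series.
Their coefficients lie in the completion $K_0$ of a countable, algebraically closed, non-trivially valued subfield of $K$.
So $X$ is the base change of a subvariety $X_0$ over $K_0$, with $\Trop(X_0)=\Trop(X)$ and $b(X_0)=b(X)$.
If $X$ is smooth, irreducible or non-degenerate, then so is $X_0$. If $X_0$ is algebraic, then so is $X$.
We shall prove Theorem \ref{vertex} and the ``if'' part of Theorem \ref{main} with $b(X)$ in place of $\dim H^d(X,\Lambda)$, which suffices by \eqref{b}.
\textit{Hence, from now on, we assume that $\Gamma$ is countable.}

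\section{Tropicalizations of analytic varieties and Iwasawa modules}
In this section and the next, $X$ and $\cF$ are as in Lemma \ref{ic}.

Let $\Pi\cong\Z_\ell^n$ be the Galois group of the tower of $\ell^m$-th power maps of $T$, and put
$$R:=\Lambda[[\Pi]]\cong\Lambda[[x_1,\dots,x_n]],$$
with maximal ideal $\fm$.
A subtorus $S$ gives a subgroup $\Pi_S\subset\Pi$, a subring $R_S:=\Lambda[[\Pi_S]]$, and a prime ideal $\fp_S:=(\gamma-1\mid\gamma\in\Pi_S)\subset R$ of height $\dim S$.
An $R$-module $M$ of finite length defines a locally constant sheaf on $T$, which is a successive extension of copies of $\Lambda$.

A \textit{polyhedral set} is a difference $\Omega$ of two finite unions of polytopes.
The groups $H^i_c(X_\Omega,\cF)$ are finite, by the Mayer--Vietoris and excision sequences. We put
$$C(\Omega):=R\varprojlim_j R\Gamma_c(X_\Omega,\cF\otimes R/\fm^j).$$
By the projection formula and \cite[Tag 0CQG]{Sta}, this is a perfect complex of $R$-modules, and
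$$C(\Omega)\otimes^L_RM\cong R\Gamma_c(X_\Omega,\cF\otimes M)$$
for $M$ of finite length.
We represent $C(\Omega)$ by a minimal complex, whose $i$-th term is free of rank $\dim H^i_c(X_\Omega,\cF)$.
The Mayer--Vietoris and excision triangles hold for these complexes.

For a polytope $P$, we put $N(P):=H^d(C(P))$.
By Corollary \ref{surj}, we have
\begin{equation}\label{tensor}
N(P)\otimes_RM\cong H^d(X_P,\cF\otimes M),
\end{equation}
and $N(P)\to N(P')$ is surjective whenever $P'\subset P$.
We write $N(w)$ for $N(\{w\})$.

\begin{lem}\label{stable}
If $P$ is the intersection of a decreasing sequence of polytopes $P_j$, then $N(P_j)\cong N(P)$ for large $j$.
\end{lem}
\begin{proof}
The modules $N(P_j)$ are successive quotients of a noetherian module, so they stabilize.
By \eqref{tensor} and the continuity of cohomology, the map from the stable module to $N(P)$ is an isomorphism modulo every power of $\fm$.
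\end{proof}

We call $u\in\R^k$ \textit{generic} if its entries are linearly independent in the $\Q$-vector space $\R/\Gamma$.
In that case $(u,c)$ is generic for all but countably many $c\in\R$.

For $w\in\R^n$, the lattice $\{m\in\Z^n\mid\langle m,w\rangle\in\Gamma\}$ is saturated, so it cuts out a subtorus $S_w$.
Put $\fp_w:=\fp_{S_w}$ and $L_w:=w+\Trop(S_w)$.
Thus $L_w$ is the smallest $\Gamma$-rational affine subspace containing $w$.
In coordinates adapted to a decomposition $T=S_w\times Q$, we have $w=(u,a)$, where $u$ is generic and the entries of $a$ lie in $\Gamma$.

Let $u\in\R^k$ be generic.
The fiber of $(\G_m^k)^{\an}$ over $u$ is a single point, the spectrum of a complete field $E=E_u$.
It has the same residue field as $K$, and its value group is $\Gamma\oplus\Z^k$.
Put $E_\infty:=E(z_1^{1/\ell^\infty},\dots,z_k^{1/\ell^\infty})$.
Then $\Gal(E_\infty/E)\cong\Z_\ell^k$, and the absolute Galois group $G_\infty$ of $E_\infty$ has order prime to $\ell$.
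In particular, $E$ has $\ell$-cohomological dimension $k$.
We write $\overline{E}$ for its completed algebraic closure.

For a subvariety $Z\subset T$, the part of $Z$ over $\{u\}\times\R^{n-k}$ is an $E$-analytic space.
Since $d_K(x)=d_E(x)+k$ at its points, we have
\begin{equation}\label{drop}
\dim_E Z_{\{u\}\times\R^{n-k}}\leq\dim Z-k.
\end{equation}

\begin{lem}\label{support}
\begin{enumerate}
\item Let $T=S\times S'$ with $S=(\G_m^k)^{\an}$, and let $u\in\R^k$ be generic.
For a polyhedral set $\Omega\subset\{u\}\times\R^{n-k}$, the cohomology of $C(\Omega)$ is finitely generated over $R_{S'}$.
\item For every $w\in\R^n$, the support of $N(w)$ is contained in $V(\fp_w)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $\Omega$ is a polytope $P$.
Let $I$ be the Pontryagin dual of $R/\fp_{S'}$.
The covers of $X_P$ pulled back from $S$ are the base changes to the finite layers of $E_\infty/E$. Hence
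$$H^i(C(P)\otimes_RI)\cong H^i(X_P\widehat\otimes_E\overline{E},\cF)^{G_\infty},$$
which is finite by Lemma \ref{ic} (3) and \cite{Ber15}.
Dually, $\Hom_R(C(P),R/\fp_{S'})$ has finite cohomology.
So the support of $C(P)$ meets $V(\fp_{S'})$ at most in $\fm$, and $H^i(C(P))/\fp_{S'}H^i(C(P))$ is finite.
The assertion follows from the topological Nakayama lemma.

(2) Write $T=S_w\times Q$ and $w=(u,a)$. After a translation, we may assume that $a=0$.
We show that all the cohomology of $C(\{w\})$ is supported in $V(\fp_w)$.
By Lemma \ref{ic} (3), we may replace $(X_w,\cF)$ with $(V,\Lambda)$, where $V$ is finite over $X_w$.
The space $V$ is strictly $E$-affinoid.
Choose a formal model $\mathfrak{V}$ on which the coordinates of $Q$ are invertible.

The nearby cycles $R^q\Psi\Lambda$ on its special fiber are constructible.
The absolute Galois group of $E$ acts continuously on them, and trivially on the special fiber.
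So an open subgroup $H$ acts trivially on all of them.
The cover $V_m\to V$ induced by the $\ell^m$-th power map of $Q$ extends to a finite \'etale cover of $\mathfrak{V}$.
By the spectral sequence of nearby cycles \cite[\S4]{Ber94}, there is an integer $c$, independent of $m$, such that $(h-1)^c$ kills $H^*(V_m\widehat\otimes_E\overline{E},\Lambda)$ for every $h\in H$.

If $I$ now denotes the Pontryagin dual of $R$, then
$$H^i(C(\{w\})\otimes_RI)\cong\varinjlim_mH^i(V_m\widehat\otimes_E\overline{E},\Lambda)^{G_\infty},$$
where $\Pi_{S_w}$ acts as $\Gal(E_\infty/E)$.
The image of $H$ in this group is open, and $\gamma^{\ell^j}-1=(\gamma-1)^{\ell^j}$ in $R$.
So a power of $\fp_w$ kills these modules.
Hence $\Hom_R(C(\{w\}),R)$, and with it $C(\{w\})$, is supported in $V(\fp_w)$.
\end{proof}

\begin{lem}\label{additive}
In the situation of Lemma \ref{support} {\rm(1)}, write $\rk$ for the rank over $R_{S'}$.
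Let $P\subset\{u\}\times\R^{n-k}$ be a polytope.
The number of points $w\in P$ with $\rk N(w)>0$ is at most $\rk N(P)$, and it is positive if $\rk N(P)>0$.
\end{lem}
\begin{proof}
Call a hyperplane $\{w_j=c\}$, with $j>k$, \textit{allowed} if $(u,c)$ is generic.
If a polytope $P_0\subset P$ lies in an allowed hyperplane, then Lemma \ref{support} (1), applied to $(u,c)$, shows that $C(P_0)$ has support of dimension $<n-k$.
So its cohomology has rank zero.
By the Mayer--Vietoris triangle, $\rk N$ is additive when a polytope is cut by an allowed hyperplane.

Finitely many points with $\rk N(w)>0$ can be separated by allowed hyperplanes.
Since restriction maps are surjective, the first assertion follows.
If $\rk N(P)>0$, repeated cutting gives a decreasing sequence of polytopes of positive rank shrinking to a point, and we apply Lemma \ref{stable}.
\end{proof}

\begin{dfn}
A point $w\in\R^n$ is a {\em vertex} of $X$ if $N(w)$ has positive rank over $R$.
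It is {\em essential} if $N(w)_{\fp_w}\neq0$.
We denote the set of vertices by $\mathcal{V}$.
\end{dfn}

An essential point with $\dim L_w=0$ is a vertex.
By Lemma \ref{additive} with $k=0$, \eqref{tensor} and \eqref{bF}, the set $\mathcal{V}\subset\Trop(X)$ is locally finite and
\begin{equation}\label{count}
\#\mathcal{V}\leq b(X).
\end{equation}

\begin{lem}\label{start}
If $w\in\Trop(X)$ and $\dim L_w=d$, then $w$ is essential and $H^d(X_w,\Lambda)\neq0$.
\end{lem}
\begin{proof}
Write $T=S_w\times Q$ and $w=(u,a)$.
By \eqref{drop}, the reduced space of $X_w$ is a non-empty finite union of spectra of finite extensions of $E_u$.
Its points lie in no proper subvariety of $X$, so $\cF=\Lambda$ on $X_w$.
The Galois group of each of these fields is an extension of $\Z_\ell^d$ by a group of order prime to $\ell$. Hence $H^d(X_w,\Lambda)\neq0$.

These fields have algebraically closed residue fields, and the coordinates of $Q$ have valuations in $\Gamma$.
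So these coordinates have $\ell^m$-th roots for all $m$.
Thus every $R/\fp_w$-module of finite length defines a constant sheaf on $X_w$.
By \eqref{tensor}, $N(w)/\fp_wN(w)$ is a non-zero free $R/\fp_w$-module.
\end{proof}

\section{Vertices of tropicalizations}
In this section, we assume that $X$ is non-degenerate and prove Theorem \ref{vertex}.

Let $w$ be an essential point with $\dim L_w=k+1\geq1$.
Choose a decomposition
$$T=S_0\times S_1\times Q,\qquad S_w=S_0\times S_1,\qquad\dim S_0=k,\quad\dim S_1=1,$$
and coordinates adapted to it. Let $s$ be the coordinate of $S_1$.
Write $w=(u,t,a)$, and consider the line
$$L:=\{u\}\times\R\times\{a\}\subset L_w.$$
We shall find an essential point $w'\in L$ with $\dim L_{w'}=k$.
The first lemma is a kind of Liouville theorem: no cohomology class persists along the whole of $L$.

\begin{lem}\label{liouville}
We have $H^{d+1}_c(X_L,\cF)=0$.
\end{lem}
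\begin{proof}
Put $E:=E_u$, $e:=d-k$, and $Y:=X_L\widehat\otimes_E\overline{E}$.
Since $E$ has $\ell$-cohomological dimension $k$, it suffices to show that $H^i_c(Y,\cF)=0$ for $i>e$.
We work over $\overline{E}$.
The space $Y$ is Zariski closed in $S_1\times Q_a$, where $Q_a$ is the strictly affinoid fiber of $Q$ over $a$.
By \eqref{drop}, $\cF$ has level $\leq e$ on $Y$.
For a subvariety $Z\subset Q_a$, put $Y(Z):=Y\cap(S_1\times Z)$.

Suppose that $Y(Z)\neq S_1\times Z$ as sets.
Then there is an $\overline{E}$-point $(s_0,y_0)$ of $S_1\times Z$ outside $Y$.
Choose $g\in\O(Q_a)$ in the ideal of the fiber of $Y$ over $s_0$, with $g(y_0)\neq0$.
On each affinoid domain of $Y$, we can write $g=(s-s_0)h$. The function $f:=sgh^2$ vanishes where $s=s_0$, and elsewhere
$$f=\frac{s\,g^3}{(s-s_0)^2}.$$
So $|f|$ is well defined on $Y$, and $f$ has the same zeros as $g$.
Since $g$ is bounded, $|f|$ tends to $0$ uniformly as $|s|$ tends to $0$ or $\infty$.
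Therefore each set $\{|f|>\varepsilon\}$, for $\varepsilon>0$, lies over a compact annulus in $S_1$, and Proposition \ref{runge} applies to its intersection with $Y(Z)$.
Letting $\varepsilon$ tend to $0$, we get $H^i_c(Y(Z)\cap\{g\neq0\},\cF)=0$ for $i>e$. Hence
$$H^i_c(Y(Z),\cF)\cong H^i_c(Y(Z'),\cF)\quad(i>e),\qquad\text{where }Z':=Z\cap\{g=0\}\subsetneq Z.$$

Start from $Z=Q_a$ and repeat.
Since $\O(Q_a)$ is noetherian, we reach a subvariety $Z$, possibly empty, with $S_1\times Z\subset Y$ and $H^i_c(Y,\cF)\cong H^i_c(S_1\times Z,\cF)$ for $i>e$.

Expand the functions on $T$ vanishing on $X$ as Laurent series in $s$, and let $X'\subset X$ be the common zero locus of all their coefficients.
It is stable under $S_1$, so $X'\neq X$. The space $S_1\times Z$ maps into $X'$.
By Lemma \ref{ic} (1) and \eqref{drop}, $\cF$ has level $\leq e-1$ on $S_1\times Z$.
Now $H^i_c(S_1\times Z,\cF)$ is a direct limit of relative cohomology groups of pairs of strictly affinoid spaces, namely the parts over a closed annulus and over its two boundary circles.
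By Proposition \ref{runge}, it vanishes for $i>e$.
\end{proof}

Put $R':=R_{S_1\times Q}$ and $\fq:=\fp_w\cap R'$, and write $\rk$ for the rank over $R'$.
Then $R'/\fq\cong R_Q$, and $R'_\fq$ is a discrete valuation ring.
For a polyhedral set $\Omega\subset\{u\}\times\R^{n-k}$, the complex $C(\Omega)$ is perfect over $R'$ by Lemma \ref{support} (1).
A subscript $\fq$ will denote localization over $R'$.

Below, $I=(t_0,t_1)$ is a bounded open interval containing $t$, and $B$ is a product of compact intervals with $a$ in its interior $B^\circ$.
We always require that $(u,c)$ be generic for each endpoint $c$ of these intervals.
Put $J_-:=(t_0,t]$ and $J_+:=[t,t_1)$.

\begin{lem}\label{free}
Let $J$ be $J_-$ or $J_+$, and put $\Omega:=\{u\}\times J\times B$.
Then $H^d(C(\Omega))_\fq$ is a free $R'_\fq$-module of rank $\rk N(\{u\}\times\overline{J}\times B)$.
\end{lem}
\begin{proof}
Put $\Omega^\circ:=\{u\}\times J\times B^\circ$. We first show that $C(\Omega^\circ)_\fq\cong C(\Omega)_\fq$.
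By excision, it suffices to prove that $C(\Omega_1)_\fq=0$ when $\Omega_1\subset\Omega$ lies over a facet of $B$.
Let $Q_1\subset Q$ be the kernel of the coordinate which defines this facet.
By Lemma \ref{support} (1), each cohomology module $M$ of $C(\Omega_1)$ is finite over $R_{S_1\times Q_1}$. Hence so is $R'/\mathrm{Ann}(M)$.
If $M_\fq\neq0$, this ring surjects onto $R_Q$, so that $R_Q$ is finite over $R_{Q_1}$. This is absurd.

Next, we claim that
\begin{equation}\label{slice}
H^i_c(X_{\Omega^\circ},\cF)=0\qquad(i<d-k).
\end{equation}
For a product $U\subset\R^k$ of bounded open intervals, the set $U\times J\times B^\circ$ has the form $\Delta\setminus\Delta'$ of Lemma \ref{lower}.
So the compactly supported cohomology over it vanishes in degrees $<d$.
An open interval is the union of a point and two open intervals.
By excision, replacing one factor of $U$ with a point lowers the bound by at most one.
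Doing this $k$ times gives \eqref{slice}.

By \eqref{slice}, $C(\Omega^\circ)\otimes^L_{R'}\Lambda$ is a complex of finite free modules over $R/\fp_{S_1\times Q}\cong\Lambda[[x_1,\dots,x_k]]$, placed in degrees $\geq d-k$.
Its cohomology is finite, so it agrees with its local cohomology at the maximal ideal.
Free modules have local cohomology only in degree $k$. Hence this complex has no cohomology in degrees $<d$.
Therefore $C(\Omega^\circ)$ is represented over $R'$ by a bounded complex of finite free modules in degrees $\geq d$.
It follows that $H^d(C(\Omega))_\fq\cong H^d(C(\Omega^\circ))_\fq$ is torsion-free, hence free.

Finally, the missing endpoint of $J$ defines an allowed hyperplane in the sense of the proof of Lemma \ref{additive}. So adding it does not change the rank.
\end{proof}

\begin{lem}\label{step}
There is an essential point $w'\in L$ with $\dim L_{w'}=k$.
\end{lem}
\begin{proof}
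We first find $w'\in L$ with $\rk N(w')>0$. Assume that there is none.

The Mayer--Vietoris sequence for the closed cover $I=J_-\cup J_+$ gives a map
$$H^d(X_{\{(u,t)\}\times B},\cF)\to H^{d+1}_c(X_{\{u\}\times I\times B},\cF),$$
which is surjective by Corollary \ref{surj}.
It is compatible with enlarging $I$ and shrinking $B$.
So, for $B$ inside a fixed $B_0$, the groups on the right form a direct system of quotients of the finite group $H^d(X_{\{(u,t)\}\times B_0},\cF)$.
The limit of this system is $H^{d+1}_c(X_L,\cF)$, which is zero by Lemma \ref{liouville}.
Hence there is an $I$ such that, for all small $B$, the group on the right is zero. Then also
$$H^{d+1}(C(\{u\}\times I\times B))=0.$$
Consequently, the map
\begin{equation}\label{onto}
\bigoplus_{\pm}H^d(C(\{u\}\times J_\pm\times B))\to N(\{(u,t)\}\times B)
\end{equation}
is surjective.

By our assumption and Lemma \ref{additive}, $N(\{u\}\times\overline{I}\times\{a\})$ has rank zero.
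By Lemma \ref{stable}, so does $N(\{u\}\times\overline{I}\times B)$ for small $B$, and so do its quotients $N(\{u\}\times\overline{J_\pm}\times B)$.
By Lemma \ref{free}, the source of \eqref{onto} vanishes after localization at $\fq$.
The target surjects onto $N(w)$, so $N(w)_\fq=0$, and hence $N(w)_{\fp_w}=0$.
This contradicts the fact that $w$ is essential.

Now let $w'\in L$ satisfy $\rk N(w')>0$.
The support of $N(w')$ has dimension $n-k$.
By Lemma \ref{support} (2), it lies in the irreducible set $V(\fp_{w'})$, whose dimension is $n-\dim L_{w'}$.
Since $u$ is generic, $\dim L_{w'}\geq k$.
Thus $\dim L_{w'}=k$, and the support is all of $V(\fp_{w'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertex}]
Let $\sigma\subset\Trop(X)$ be a $d$-dimensional polytope.
Its affine span is $\Gamma$-rational by Gubler's theorem.
Since $\Gamma$ is countable, this span equals $L_w$ for some $w\in\sigma$.
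By Lemma \ref{start}, $w$ is essential.
Applying Lemma \ref{step} $d$ times, we obtain essential points with $L_w\supset L_{w'}\supset\cdots$, the last of these subspaces being a point.
This point is a vertex in the span of $\sigma$.
The bound on $\#\mathcal{V}$ is \eqref{count}.
\end{proof}

\section{Proof of the main theorem}
We first prove a tropical criterion suited to Theorem \ref{vertex}.
Its hypothesis clearly holds for a finite union of polyhedra, so it contains Mikami's theorem for tori over $K$.

\begin{prp}\label{spans}
Let $X\subset T$ be an irreducible $d$-dimensional subvariety.
Assume that the affine spans of the $d$-dimensional polytopes in $\Sigma:=\Trop(X)$ all pass within a fixed distance $c$ of the origin.
Then $X$ is algebraic.
\end{prp}
\begin{proof}
We may assume that $0<d<n$.

\textit{Step 1: volume growth.}
Choose a locally finite polyhedral decomposition of $\Sigma$.
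Since $X$ has no boundary, after a subdivision its maximal cells $\sigma$ carry positive integer weights $m_\sigma$ satisfying the balancing condition \cite[\S\S3.5--3.6]{CLD12}.
Let $\theta_\sigma\geq1$ be the product of $m_\sigma$ and the Euclidean covolume of the lattice of integer vectors parallel to $\sigma$.
Let $\lambda$ be the measure on $\Sigma$ which is $\theta_\sigma$ times the $d$-dimensional volume on each $\sigma$.
At a cell $\tau$ of dimension $d-1$, the balancing condition reads $\sum_{\sigma\supset\tau}\theta_\sigma\nu_\sigma=0$, where $\nu_\sigma$ is the unit normal of $\tau$ in $\sigma$.
By the divergence theorem,
\begin{equation}\label{stationary}
\int\mathrm{div}_\Sigma\,\xi\,d\lambda=0
\end{equation}
for every compactly supported smooth vector field $\xi$ on $\R^n$.
That is, $\lambda$ is a stationary varifold, and the monotonicity formula \cite[\S17]{Sim83} applies.

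This formula has two consequences.
First, $\lambda(B(w,r))\geq\omega r^d$ for $w\in\Sigma$, where $\omega$ is the volume of the unit $d$-ball.
Second, let $\Theta(r):=r^{-d}\lambda(B(0,r))$, and let $w^\perp$ be the component of $w$ normal to its cell. Then
$$\Theta(2r)-\Theta(r)=\int_{r\leq|w|<2r}\frac{|w^\perp|^2}{|w|^{d+2}}\,d\lambda\leq2^dc^2r^{-2}\,\Theta(2r),$$
since $|w^\perp|\leq c$. Iterating over $r=2^j$, we see that $\Theta$ is bounded.

\textit{Step 2: a proper projection.}
Define $\lambda_r$ by $\int\varphi\,d\lambda_r=r^{-d}\int\varphi(w/r)\,d\lambda$.
For smooth compactly supported $\varphi$, apply \eqref{stationary} to $\xi(w)=\varphi(w/r)w$. This gives
$$\frac{d}{dr}\int\varphi\,d\lambda_r=-r^{-d-2}\int\langle(\nabla\varphi)(w/r),w^\perp\rangle\,d\lambda=O(r^{-2}).$$
So $\lambda_r$ converges weakly to a Radon measure $\lambda_\infty$ as $r\to\infty$.

Let $D$ be the compact set of limits of $w/|w|$, where $w\in\Sigma$ tends to infinity.
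By the lower bound in Step 1, every closed ball of radius $\rho$ centered on $\R_{>0}D$ has $\lambda_\infty$-measure at least $\omega\rho^d$.
Suppose that $\rho<1$ and that $v_1,\dots,v_M\in D$ have mutual distances at least $3\rho$.
The closed balls of radius $\rho$ about the points $(1+3\rho i)v_j$, for integers $0\leq i\leq1/(3\rho)$, are disjoint and lie in $B(0,3)$.
Hence $M=O(\rho^{1-d})$, and $D$ is covered by $O(\rho^{1-d})$ balls of radius $3\rho$.

In the Grassmannian of $(n-d)$-dimensional subspaces of $\R^n$, those passing within $3\rho$ of a given unit vector have measure $O(\rho^d)$.
So the subspaces meeting $D$ form a closed set of measure zero, and some rational subspace avoids $D$.
After a monomial change of coordinates, it is $\{w_1=\dots=w_d=0\}$. Then there is a constant $c'$ with
\begin{equation}\label{cone}
|w|\leq c'\,(1+|(w_1,\dots,w_d)|)\qquad(w\in\Sigma).
\end{equation}

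\textit{Step 3: equations.}
Let $p:=(z_1,\dots,z_d)\colon X\to(\G_m^d)^{\an}$.
By \eqref{cone}, the preimage of the affinoid domain over a $\Gamma$-rational polytope is affinoid.
Since $p$ has no boundary, it is finite \cite[Corollary 2.5.13]{Ber90}.
The coherent sheaf $p_*\O_X$ is torsion-free, because $X$ is reduced of pure dimension $d$.
As the torus is normal, the characteristic polynomial $\chi_j$ of multiplication by $z_j$ on $p_*\O_X$ has analytic coefficients, and $\chi_j(z_j)=0$ on $X$.

Let $\sum_ma_mz^m$ be one of these coefficients.
It is a symmetric polynomial in the values of $z_j$ on the fibers of $p$.
Evaluating at the Gauss point over $v\in\R^d$ and using \eqref{cone}, we get
$$\log|a_m|-\langle m,v\rangle\leq c''(1+|v|)$$
for all $m$ and $v$, with a constant $c''$. So $a_m=0$ for $|m|>c''$.
Thus the equations $\chi_j(z_j)=0$, for $j>d$, define an algebraic subvariety $Z\subset\G_m^n$ of dimension $\leq d$ with $X\subset Z^{\an}$.
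Then $X$ is an irreducible component of $Z^{\an}$, and it is algebraic by \cite[Theorem 2.3.1]{Con99}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As explained in Section 2, it suffices to show that $X$ is algebraic when $b(X)<\infty$ and $\Gamma$ is countable.

Let $X_j$ be the irreducible components of $X$.
The cokernel of $\Lambda_X\hookrightarrow\bigoplus_j\Lambda_{X_j}$ has level $\leq d-1$.
So $\sum_jb(X_j)\leq b(X)$ by Corollary \ref{surj}.
By Lemma \ref{start}, each $b(X_j)$ is positive.
Hence there are only finitely many components, and we may assume that $X$ is irreducible.

We use induction on $d$, the case $d=0$ being trivial.
If $X$ is non-degenerate, then $\mathcal{V}$ is finite by \eqref{count}, and we conclude by Theorem \ref{vertex} and Proposition \ref{spans}.
Otherwise, $X=\G_m^{\an}\times X_1$ in suitable coordinates, where $X_1$ has dimension $d-1$ and satisfies $(*)$.
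We have $H^1(\{|z_1|=1\},\Lambda)\neq0$.
By the K\"unneth formula, $H^d(X_{\{0\}\times P},\Lambda)$ therefore contains a copy of $H^{d-1}((X_1)_P,\Lambda)$.
So $b(X_1)\leq b(X)$, and $X_1$ is algebraic by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ambient}]
By Theorem \ref{main}, the group in question is finite if and only if $X\cap U^{\an}=Z^{\an}$ for a closed subvariety $Z\subset U$.
In that case, $X$ is the closure of $Z^{\an}$, which is the analytification of the closure of $Z$ in $Y$, as in \cite[Lemma 5.1]{Mik17}.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
The assertion is Zariski local on $B$. So we may assume that $B$ is very affine, and then $X$ is a subvariety of a torus.
By L\"utkebohmert's Riemann existence theorem \cite[Theorem 3.1]{Lut93}, the sheaves $R^q\pi_*\Lambda$ come from locally constant sheaves on $B$.
By the comparison theorem, their cohomology is finite.
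The Leray spectral sequence shows that $X$ has finite cohomology groups, and Theorem \ref{main} applies.
\end{proof}

\section{Examples of transcendental analytic varieties}
We close with four examples.
Fix $\varpi\in K$ with $0<|\varpi|<1$, and consider the entire function
$$g(x):=\prod_{j\geq1}(1-\varpi^jx).$$

First, \'etale cohomology cannot be replaced with the cohomology of the underlying topological space.
The transcendental curve $y=g(x)$ in $(\G_m^2)^{\an}$ is isomorphic to the complement of the points $\varpi^{-j}$ in $\G_m^{\an}$, so it is a tree.
Its \'etale $H^1$ is infinite, as Theorem \ref{main} predicts, since the Kummer classes of the units $1-\varpi^jx$ are independent.

Second, the torus cannot be replaced with affine space.
The curve $y=g(x)$ in $(\A^2)^{\an}$ is transcendental and isomorphic to $(\A^1)^{\an}$.

Third, a closed embedding cannot be replaced with a finite morphism.
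Assume that $\ell$ and the residue characteristic are different from $2$.
The equation $y^2=z\,g(x)$ defines a smooth double cover $\pi\colon X\to(\G_m^2)^{\an}$ of the torus with coordinates $x,z$.
The anti-invariant part of $\pi_*\Lambda$ is the exterior product of a sheaf in the variable $x$ with the quadratic Kummer sheaf in the variable $z$.
The latter has no compactly supported cohomology.
By the K\"unneth formula and Poincar\'e duality, $X$ has the same cohomology as the torus.
But the cover is not algebraic, since its branch locus has infinitely many components.

Finally, Corollary \ref{family} also fails over $\C$.
The surface $x+y=e^t$ in $\C\times(\C^\times)^2$ is a trivial family of thrice-punctured spheres over the $t$-line, and it is not algebraic.

\end{document}
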